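# A short proof of Becker's theorem on refined transfers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker proved that every augmented homology theory has a refined transfer for smooth bundles, and that any two are joined by unique path classes compatible with the axioms. We give a short proof. The main step is to put a moving disc or half-disc in front of a chain of submanifolds. The disc and the chain are then faces of one simplex, and Alexander duality recovers the transfer of the chain from that of the disc.

## 1. Introduction

**Previous results.** The Becker–Gottlieb transfer [BG] of manifold bundles is characterized up to homotopy by naturality, normalization, additivity and a product axiom. This is due to Becker and Schultz [BS], and to Klein and Williams [KW] in the fibrewise setting. Becker refined the axioms by specifying the homotopies through which they hold. He proved that such a *refined transfer* exists and is unique up to a unique compatible path class [B, Theorem 1.5].

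The only proof I know is Becker's. It constructs the comparison path explicitly and then checks its compatibility with the axioms. This takes a hierarchy of reduction homotopies, cubes of dimension up to four, and a gluing argument [B, §§7–16 and Appendix].

Raptis and Steimle [RS] proved a related uniqueness theorem for maps out of the parametrized cobordism category. It rests on Genauer's computation of the homotopy type of the cobordism category with boundary. It also requires additivity to be coherent to all orders, whereas Becker's axioms stop at order four. We do not use it.

**What is new.** We give a shorter proof of the whole theorem, using no result of [B].

- The comparison and its additivity come from one identity, (4) below. Compatibility with excision then follows by splitting a direct sum. The reduction homotopies, the cubes and the gluing argument are not needed.
- The comparison uses neither Becker's normalizations (6.3.4)–(6.3.6) nor his expansion axiom (6.3.8). It holds over all compact Hausdorff pairs.
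- Existence comes from one construction for chains of every length, and we verify all the axioms for it.

The idea of removing a moving disc and applying duality is from [BS], and half-discs appear in [B, §10]. The existence proof combines the trace description of the transfer [BG, DP] with Waldhausen's $S_\bullet$-construction [W], which Becker uses for $A$-theory in [B, §17].

## 2. Definitions and statement

Pairs $(B,A)$ are compact Hausdorff, and $L(B,A)=|\mathrm{Sing}\,B|/|\mathrm{Sing}\,A|$.

A *homology theory* is a functor $F=\Omega G$ from compact pointed spaces to pointed spaces that takes cofibre sequences to fibre sequences. Here $G(*)=*$, and $G$ has a natural, unital, associative pairing
$$\omega:G(X)\wedge|\mathrm{Sing}\,Y|\to G(X\wedge Y).$$
In particular $G$ preserves homotopies. Put $F(X,A)=F(X/A)$. A natural augmentation $\varepsilon:L\to F$, compatible with the pairings, is part of the data.

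Manifolds are compact and smooth. Write $M_0<M_1$ if $M_0$ is a codimension-zero submanifold with neatly embedded frontier. We write $M_1\setminus M_0$ for the **closure** of the difference $M_1-M_0$. Corners are straightened as in [B], and the straightening counts as part of the data.

A *$p$-chain* over $(B,A)$ is a locally trivial family $\sigma=(E_0<\dots<E_p)$ over $B$, with $E_i<E_j$ whenever $i\le j$. Its *faces* are obtained by omitting members.

An *excisive square* consists of chains $E_0<E_1<E$ and $E_0<E_2<E$ with $E_1\cap E_2=E_0$ and $E_1\cup E_2=E$. An *excision* is the resulting inclusion $(E_0<E_2)\to(E_1<E)$, composed with fibrewise diffeomorphisms that may cover maps of the base pairs. Let $\mathcal S^p$ be the simplicial set of strings of maps of $p$-chains in which every composite is an excision on each pair of members.

A *coherent transformation* $U\to W$, called a simplicial transformation in [B], assigns to each string $c_0\to\dots\to c_q$ a map $U(c_0)\wedge\Delta^q_+\to W(c_q)$, compatibly with simplicial operators. We omit maps induced by inclusions from the notation.

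A **refined transfer** [B, (6.3)] consists of the following data.

**(T)** Coherent transformations
$$t_p:L(B,A)\wedge\Delta^p_+\to G(E_p,E_p|A)\quad\text{on }\mathcal S^p,\qquad 0\le p\le4,$$
compatible with faces, with $t_0=*$. Thus $t_1$ is a map $T(E_0<E_1):L(B,A)\to F(E_1,E_1|A)$, with a naturality path for each excision (**II**). Likewise $t_2$ is an additivity path (**III**)
$$T(E_0<E_2)\simeq T(E_0<E_1)+T(E_1<E_2).$$
We write $T(E)=T(\emptyset<E)$.

**(D)** A coherent homotopy $d:T(E)\simeq s_*\varepsilon$ (**I**). Here $E$ is diffeomorphic to an orthogonal disc bundle and $s$ is an interior section.

**(M)** Multiplicative structures on these transformations, compatible with faces. A multiplicative structure on $t$ is a homotopy
$$\omega\,(t(\sigma)\wedge1)\simeq t(\sigma\times(X,Y))\,\omega.$$
It is coherent in $\sigma$ and $(X,Y)$, trivial when $(X,Y)$ is a point, and associative up to homotopy. For $t_1$ this is the path **IV**.

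There are three axioms. The first two are statements about multiplicative coherent transformations.

**(N)** For one-point fibres, $T=\varepsilon$ and $d$ is constant. Chains with a repeated member give degenerate simplices. Becker asks for the latter only for $p\le3$, up to standard homotopies. We obtain it strictly.

**(S)** For an excisive square, the two additivity paths and the two excision paths compose to a path
$$T(E_0<E_1)+T(E_0<E_2)\simeq T(E_0<E_2)+T(E_0<E_1).$$
It is homotopic rel endpoints to the permutation path, the symmetry of the sum $F(X)\times F(X)\simeq F(X\vee X)\to F(X)$.

**(X)** An *expansion* of $E_0<E_1$ is a fibrewise homotopy $\lambda$ from the inclusion to a fibrewise diffeomorphism $\phi:E_0\to E_1$. It gives a path $T(E_0)\simeq T(E_1)$ and hence, by additivity, a null-homotopy of $T(E_0<E_1)$. If an expansion restricts to an expansion along an excision, the two null-homotopies correspond as path classes.

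Becker writes $t_p$ as a cube $I^{p-1}\to\Omega G$. The standard equivalences $(I^p,\partial I^p)\to(\Delta^p,\partial\Delta^p)$, displayed in [B, (17.16)], convert either notation to the other. The conversion changes nothing for $p\le2$, and changes the higher fillings only by homotopies.

> **Theorem.** Let $F$ be a homology theory.
>
> (a) $F$ has a refined transfer.
>
> (b) Let $T$ and $\bar T$ be refined transfers. There is a unique function $\Lambda$ that assigns to each 1-chain a path class from $T(E_0<E_1)$ to $\bar T(E_0<E_1)$ and commutes with **I–IV**.
>
> Part (b) holds without axioms (N) and (X).

## 3. Preliminaries

Limits, colimits and coends are homotopical [BK, Lu]. A *point* of a spectrum means a point of its infinite loop space. Besides collars, triangulations and classifying spaces, we use two standard facts.

**Coherence** [BK, Chapters X–XI; CP]. If $U$ takes values in CW complexes, coherent transformations $U\to W$ model the derived space $\mathrm{Nat}(U,W)$ of natural transformations. Restriction to a subcomplex is a fibration. The same holds for the bisimplicial families in (T). Thus compatibility with faces and degeneracies can be imposed either strictly or up to coherent homotopy.

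**Poincaré duality** [MS, Chapters 18–19]. Let $N\subset\mathbb R^k$ be a compact codimension-zero submanifold, and let $\mathcal W$ be a local system of spectra on $N$. Cap product with the collapse class $S^k\to N/\partial N$ is an equivalence
$$\Sigma^k\lim_N\mathcal W\simeq\operatorname{cofib}\big(\operatorname{colim}_{\partial N}\mathcal W\to\operatorname{colim}_N\mathcal W\big).$$

The cofibre sequence $X\to CX\to\Sigma X$ gives $F(X)\simeq\Omega F(\Sigma X)$. Let $\mathbf G(X)$ be the $\Omega$-spectrum with spaces $F(\Sigma^{j+1}X)$, and put $\mathbf F=\Omega\mathbf G$. These functors preserve homotopy pushouts of finite complexes. The pairing gives a map $G\to\Omega^\infty\mathbf G$, which is an equivalence after looping, and so on basepoint components.

For a bundle $E\to B$, the spectrum of sections of $\mathbf FE$ is
$$\Gamma(B;\mathbf FE)=\lim_{a:\Delta^q\to B}\mathbf F(a^*E).$$

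The next lemma is the usual assembly argument; compare [WW].

**Lemma 1.** *Let $W$ be a functor from compact pairs over $B$ to pointed spaces, with $W(X,X)\simeq*$. Then*
$$\mathrm{Nat}(L,W)\simeq\lim_{a:\Delta^q\to B}W(a).$$

*Proof.* As a functor of $(X,Y)$, the set $\mathrm{Sing}_qX$ is the disjoint union, over $a:\Delta^q\to B$, of the functors corepresented by $(\Delta^q,\emptyset)$. The same holds for $\mathrm{Sing}_qY$ with $(\Delta^q,\Delta^q)$, on which $W$ is contractible. Apply the Yoneda lemma and totalize. ∎

This has two consequences.

First, on the pullbacks of a given bundle, $T$ is the same thing as a section of $\mathbf FE_1$. Likewise coherent homotopies are paths of sections. We call the passage from sections to transformations *assembly*.

Second, take $B=*$ and $W$ homotopy invariant. Then
$$\mathrm{Nat}(L,W)\simeq W(*).\tag{1}$$
So a homotopy as in (M) is determined, up to contractible choice, by its value when $(X,Y)$ is a point. Hence multiplicative structures always exist and form a contractible space. Applying (1) in two variables shows that they are associative. Also, **an assembled path always commutes with IV**, since by (1) this can be checked when $(X,Y)$ is a point.

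## 4. Alexander duality with probes

Fix the fibre dimension $n$. Give the half-disc $\{x\in D^n:x_n\ge0\}$ an $O(n-1)$-invariant straightening. Fix a round disc in its interior, centred on the axis.

Let $U$ be open in an $n$-manifold $M$.

- A *disc* $P$ in $U$ is an embedding $D^n\to U-\partial M$, modulo $O(n)$.
- A *half-disc* $H$ in $U$ is an embedding of the model half-disc that meets $\partial M$ exactly in its flat face, modulo $O(n-1)$. It contains a preferred disc $P_H$. For $n=0$ there are no half-discs.

Taking centres identifies the spaces of discs and half-discs, up to homotopy, with $U$ and $U\cap\partial M$. The map $H\mapsto P_H$ corresponds to the inclusion. We write $\Gamma_P$ and $\Gamma_H$ for sections over these two spaces.

A *probe* is a chain of one of the following five types. The arrows are face inclusions.
$$(\emptyset)\to(\emptyset<P)\leftarrow(P)\to(P_H<H)\leftarrow(H).$$
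Removing the first member of each probe from $M$ gives a diagram
$$\mathbf G(M)\to\Gamma_P\mathbf G(M)\leftarrow\Gamma_P\mathbf G(M\setminus P)\to\Gamma_H\mathbf G(M\setminus P_H)\leftarrow\Gamma_H\mathbf G(M\setminus H).\tag{2}$$

**Lemma 2.** *If $Z<M$ and $U=M-Z$, then $\mathbf G(Z)$ is the limit of (2).*

*Proof.* If each complement in (2) is replaced by $M$, the limit becomes $\mathbf G(M)$. So it suffices to compare cofibres. Since $\mathbf G(M,M\setminus H)\simeq0$, we must show that
$$\mathbf G(M,M-U)\to\operatorname{fib}\big(\Gamma_P\mathbf G(M,M\setminus P)\to\Gamma_H\mathbf G(M,M\setminus P_H)\big)$$
is an equivalence.

Triangulate $(M,Z)$, and let $U$ vary over complements of subcomplexes. Both sides satisfy Mayer–Vietoris. Each such $U$ is a finite union of open stars of simplices, and an intersection of open stars is empty or an open star. By induction we may therefore assume that $U$ is an open star.

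If $U$ misses $\partial M$, there are no half-discs and the space of discs is contractible. The collapse $M/(M-U)\to M/(M\setminus P)$ is an equivalence, which proves the claim.

If $U$ meets $\partial M$, then $M/(M-U)$ is contractible and $U\cap\partial M\to U$ is an equivalence. So both sides vanish. ∎

Take $U=M$, and let $R$ be the limit of the last three terms of (2). In this case Lemma 2 says that
$$\mathbf G(M)\oplus R\xrightarrow{\ \simeq\ }\Gamma_P\mathbf G(M),\tag{3}$$
where $\mathbf G(M)$ maps in as the constant sections.

## 5. Construction of $\Lambda$

The *support* of a chain $\sigma=(E_0<\dots<E_p)$ is $|\sigma|=E_p\setminus E_0$. Put $U_\sigma=E_p-|\sigma|$. This is an open subset of every member of $\sigma$. Passing to a face shrinks the support and enlarges $U_\sigma$.

Let $\mathcal C_m$ be the category of $p$-chains of $n$-manifolds over standard simplices, with $p\le m$. A morphism $\tau\to\sigma$ is a fibrewise diffeomorphism from $\tau$ to a specified face of $\sigma$, covering a simplicial operator on the bases. Put
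$$Z_m=\lim_{\sigma\in\mathcal C_m}\mathbf G|\sigma|.$$

A 0-chain has empty support. Hence a point of $Z_2$ gives a section of $\mathbf F|\sigma|$ for each 1-chain over any base, and an additivity path for each 2-chain. A path in $Z_2$ gives path classes of sections that commute with additivity and with fibrewise diffeomorphisms.

### Step 1. A transfer defines a point of $Z_4$

A *core* of $\sigma$ is a subbundle $K<E_0$ contained in $U_\sigma$. Removing it from each member gives a chain $\sigma\setminus K$ and an excision $\sigma\setminus K\to\sigma$. Call $K$ *thin* if $E_0\setminus K$ is a collar of the frontier of $E_0$ in $E_p$. In that case $|\sigma|\to E_p\setminus K$ is an equivalence.

Order cores by $K\le K'$ if $K=K'$ or $K\subset\operatorname{int}K'$. This set is directed, and the thin cores are cofinal. Therefore
$$\mathbf G|\sigma|\simeq\lim_K\mathbf G(E_p\setminus K).$$

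Cores restrict to faces and pull back along maps of bases. So the pairs $(\sigma,K)$ form a category fibred over $\mathcal C_4$, and a limit over it can be computed by first taking the limit over $K$.

The simplices $t_p(\sigma\setminus K)$ are coherently natural on this category and trivial on vertices. Since $L(\Delta^q)\simeq S^0$, they define a point $T^s\in Z_4$. For every core $K$, including $K=\emptyset$, the image of $T^s(\sigma)$ in $\mathbf G(E_p\setminus K)$ is coherently identified with $t_p(\sigma\setminus K)$.

### Step 2. Its restriction to $\mathcal C_2$ is determined by probes

Let $\mathcal P$ be the category of pairs $(\rho,\sigma)$, where $\sigma\in\mathcal C_2$ and $\rho$ is a family of probes in $U_\sigma$. Morphisms are base changes together with face inclusions in both variables. The concatenation $\rho*\sigma$ is a chain with at most $2+3$ members, so it belongs to $\mathcal C_4$.

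**Lemma 3.** *The map $Z_2\to\lim_{\mathcal P}\mathbf G|\rho*\sigma|$ is an equivalence.*

*Proof.* Compute both limits by first fixing the length of $\sigma$ and the type of $\rho$. The limit over families of a fixed kind is the spectrum of sections over their classifying space. A family of probes is a section of the bundle of probes in $U_\sigma$. So the classifying space of pairs $(\rho,\sigma)$ is the total space of that bundle over the classifying space of chains $\sigma$.

The support of $\rho*\sigma$ is $E_p$ with the first member of $\rho$ removed. Hence, over each chain $\sigma$, the five types of probe give exactly diagram (2), with $M=E_p$ and $Z=|\sigma|$. Apply Lemma 2. ∎

Let $\mathcal R$ be the category of families of probes over simplices, with no ambient manifold and with their orthogonal structure groups. Only two types have nonempty support, so
$$\lim_{\mathcal R}\mathbf G|\rho|=Q_1\times Q_2,$$
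where
$$Q_1=\Gamma(BO(n);\mathbf FD^n),\qquad Q_2=\Gamma(BO(n-1);\mathbf F(H\setminus P_H)).$$
For $n=0$ read $Q_2=0$. The inclusions $|\rho|\subset|\rho*\sigma|$ and Lemma 3 give a map
$$\Psi:Q_1\times Q_2\to\lim_{\mathcal P}\mathbf G|\rho*\sigma|\simeq Z_2.$$

Now let $z\in Z_4$. The natural face maps $\sigma\to\rho*\sigma\leftarrow\rho$ identify the images of both $z(\sigma)$ and $z(\rho)$ with $z(\rho*\sigma)$. Hence
$$\boxed{\,z|_{\mathcal C_2}\simeq\Psi(z|_{\mathcal R}).\,}\tag{4}$$

We compute $T^s|_{\mathcal R}$. Its first component is $\varepsilon$, by (D). For the second, remove the concentric disc $\tfrac12P_H$, which is a thin core. What remains is the pair of shells
$$S_0=P_H\setminus\tfrac12P_H\ <\ S_1=H\setminus\tfrac12P_H.$$
Both are copies of $S^{n-1}\times I$, and the inclusion is $O(n-1)$-equivariantly homotopic to a diffeomorphism. So $T(S_0)$ and $T(S_1)$ are homotopic sections of $\mathbf FS_1$. Additivity gives
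$$T(S_0<S_1)\simeq0.\tag{5}$$

Thus $T^s|_{\mathcal C_2}\simeq\Psi(\varepsilon,0)$, and the same holds for $\bar T$. We obtain a path $\ell$ from $T^s$ to $\bar T^s$ in $Z_2$.

### Step 3. Normalization on discs

Let $r:Z_2\to Q_1$ be evaluation on the chain $(\emptyset<D^n)$. We claim that $r\Psi(a,0)=\pm a$ for $a\in\pi_1Q_1$.

Among the faces of a chain $(\emptyset<M)$, only $(M)$ admits nonempty probes. So the limit in Lemma 3, taken over this chain and its faces, is
$$\operatorname{fib}\big(R\to\Gamma_P\mathbf G(M)\big)\simeq\operatorname{cofib}\big(\Omega R\to\Gamma_P\mathbf F(M)\big).$$
Up to sign, $\mathbf F(M)$ maps to it by constant sections, and $(a,0)$ maps to the section $P\mapsto a(P)$.

If $M$ is an orthogonal disc, the space of discs in $M$ is contractible and contains the preferred point $\tfrac12M$. So this section is homotopic, naturally in $M$, to the constant section $a(M)$. This proves the claim.

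Hence $r$ is surjective on $\pi_1$. Change $\ell$ by a loop so that $r(\ell)$ is the class of $d$ followed by $\bar d^{-1}$.

**Define $\Lambda$ by mapping $\ell$ into $\Gamma(B;\mathbf FE_1)$ and assembling.** It commutes with **III** and with fibrewise diffeomorphisms because $\ell$ is a path in $Z_2$. It commutes with **IV** by §3.

By the choice of $\ell$, it commutes with **I** for an orthogonal disc bundle and its zero section. Every pair $(E,s)$ in (D) is fibrewise diffeomorphic to such a pair: move $s$ to zero by hyperbolic translations of the disc. So $\Lambda$ commutes with **I**.

### Step 4. Excision

It remains to check **II** for an excisive square. Put $C_i=E_i\setminus E_0$ for $i=1,2$. The set $E-E_0$ is the disjoint union of the open sets $E-E_1$ and $E-E_2$, and it is connected near each frontier point. Hence
$$E\setminus E_0=C_1\sqcup C_2.$$

Choose a thin core $K$ for $(E_0<E)$. The pairs $(E_0<E_2)$ and $(E_1<E)$ both have support $C_2$. Using one collar of the frontier of $C_2$, narrower than that left by $K$, we can remove thin cores from them and obtain the same pair $\beta$. Step 1 then gives a path
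$$e_2:T^s(E_0<E_2)\simeq T(\beta)\simeq T^s(E_1<E)\quad\text{in }\Gamma(B;\mathbf FC_2).$$

For $J=\emptyset$ and for $J=K$, the excisions
$$\beta\to(E_0<E_2)\setminus J\to(E_1<E)\setminus J$$
form a 2-simplex of $\mathcal S^1$. So $e_2$ maps to the excision path of the given square, and also to that of the square with $K$ removed. Define $e_1$ symmetrically, and define $\bar e_i$ in the same way from $\bar T$.

Let $\delta_i\in\pi_1\Gamma(B;\mathbf FC_i)$ be the loop formed by $e_i$, $\bar e_i$ and the two values of $\ell$. We must show that $\delta_i=0$.

Apply (S) to the square with $K$ removed, whose largest member is fibrewise equivalent to $C_1\sqcup C_2$. By Lemma 1 it holds for sections. It says that two additivity paths, $e_2^{-1}$ and $e_1$ compose to the permutation path. Now $\ell$ commutes with the additivity paths. It also commutes with the permutation path, which is natural in the two summands. Therefore
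$$\delta_1-\delta_2=0\quad\text{in}\quad\pi_1\Gamma(B;\mathbf FC_1)\oplus\pi_1\Gamma(B;\mathbf FC_2).$$
The two terms lie in different summands, so both vanish. This proves that $\Lambda$ exists.

## 6. Uniqueness of $\Lambda$

Two solutions differ by classes
$$\theta(E_0<E_1)\in\pi_1\mathrm{Map}_*\big(L(B,A),F(E_1,E_1|A)\big),$$
where we translate loops to the zero component. By **I–IV**, these classes vanish on orthogonal disc bundles, are natural for excisions, and are additive and multiplicative. We must show that $\theta=0$.

These are only homotopy classes, so we need a counterpart of Lemma 1.

**Lemma 4.** *Let $E\to N$ be a bundle over a finite complex. Suppose given classes*
$$\theta_f\in\pi_1\mathrm{Map}_*\big(L(B,A),F(f^*E,f^*E|A)\big)$$
*for all pairs $(B,A)$ and maps $f:B\to N$, natural over $N$ and multiplicative. Then they are assembled from a unique class $\hat\theta\in\pi_1\Gamma(N;\mathbf FE)$.*

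*Proof.* Since $N$ is a retract of a regular neighbourhood, we may assume that it is a compact codimension-zero submanifold of $\mathbb R^k$. Evaluate the class belonging to $(N,\partial N)$ on the collapse class $S^k\to L(N,\partial N)$. For assembled families this evaluation is the Poincaré duality isomorphism
$$\pi_1\Gamma(N;\mathbf FE)\cong\pi_{k+1}\mathbf F(E,E|\partial N).$$
So it suffices to show that a family whose evaluation is zero vanishes.

Naturality for the ends of $B\times I$ shows that the vanishing of $\theta_f$ depends only on the homotopy class of $f$. We may therefore assume that $f(B)$ has distance greater than some $\eta>0$ from $\partial N$. Put
$$C=\{(x,b)\in N\times B:\ |x-f(b)|\ge\eta\ \text{ or }\ b\in A\}.$$
Consider the inclusion $u$ and the map $v(x,b)=(f(b)+\eta x,b)$:
$$(N,\partial N)\times(B,A)\xrightarrow{u}(N\times B,C)\xleftarrow{v}(D^k,S^{k-1})\times(B,A).$$

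The two resulting maps $S^k\wedge L(B,A)\to L(N\times B,C)$ are homotopic. Indeed, by excision we may replace $N$ by $\mathbb R^k$ in the target. The first map is then given by $(x,b)\mapsto(cx,b)$ for large $c$, and this is linearly homotopic to $v$ as a map of pairs.

By multiplicativity, the class belonging to $(N\times B,C)$ vanishes on the first map. So it vanishes on the second. Since $v$ induces a homeomorphism on the quotients of the total spaces, the class for $(x,b)\mapsto f(b)+\eta x$ is zero. Hence so is the class for the homotopic map $(x,b)\mapsto f(b)$. By multiplicativity this last class is the $k$-fold suspension of $\theta_f$. Stability of $F$ gives $\theta_f=0$. ∎

Thus $\theta$ gives section classes $\hat\theta$ over all finite complexes. By the uniqueness in Lemma 4, they are natural for excisions, additive, and zero on orthogonal discs.

Fix a bundle over a finite complex $N$, and write $M$ for its fibre. The total spaces of discs and of half-discs in the fibres have finite homotopy type, so $\hat\theta$ is defined over them. Over the space of discs,
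$$\hat\theta(M)=\hat\theta(P)+\hat\theta(P<M)=\hat\theta(P<M).$$
By excision this is the image of
$$w=\hat\theta\big(P\setminus\tfrac12P<M\setminus\tfrac12P\big),$$
a class with coefficients in $\mathbf F(M\setminus\tfrac12P)\simeq\mathbf F(M\setminus P)$. Over the space of half-discs,
$$w=\hat\theta(S_0<S_1)+\hat\theta\big(S_1<M\setminus\tfrac12P_H\big).$$
The first term vanishes by the argument for (5). By excision, the second comes from $\mathbf F(M\setminus H)$.

Hence $w$ lifts to $\pi_1\Gamma(N;\Omega R)$. So the constant class $\hat\theta(M)$ comes from the other summand in (3), and is therefore zero.

Every smooth bundle $E$ over a compact base is pulled back from a finite complex. So $\theta(E)=0$ by Lemma 4, and additivity gives $\theta(E_0<E_1)=0$. This proves (b).

## 7. Existence of a refined transfer

Let $\mathbb S$ be the sphere spectrum. Let $\mathcal A_p$ be the stable $\infty$-category of diagrams $0=V_0\to V_1\to\dots\to V_p$ of finite spectra. These categories form Waldhausen's simplicial object $S_\bullet$. Using mapping spectra, put
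$$\Theta_p=\int^{V\in\mathcal A_p}\operatorname{map}(V,V).$$

For a finite spectrum $Z$, a map $g:V\to V\wedge Z$ determines a point $[V,g]$ of $\Theta_p\wedge Z$. This point is natural in $Z$, in equivalences of $V$, and in exact functors. The coend relation, applied to the inclusion and projection of each summand, gives a natural identification
$$[V\oplus V',g\oplus g']\simeq[V,g]+[V',g'].\tag{6}$$

The next lemma is a case of additivity for topological Hochschild homology [DM; C+, Theorem 5.1]. We include the proof.

**Lemma 5.** *There is an equivalence $|\Theta_\bullet|\simeq\Sigma\mathbb S$ under which the loop $[\mathbb S,\mathrm{id}]$ is the unit.*

*Proof.* Put $\mathrm{gr}_iV=V_i/V_{i-1}$. Let $\mathbb S_i\in\mathcal A_p$ be zero before position $i$ and constant at $\mathbb S$ from there on. Each $W\in\mathcal A_p$ has a natural filtration with quotients $\mathbb S_i\wedge\mathrm{gr}_iW$. This filters $\Theta_p$, and the stable co-Yoneda lemma identifies the quotients:
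$$\int^V\operatorname{map}(V,\mathbb S_i)\wedge\mathrm{gr}_iV\simeq\mathrm{gr}_i\mathbb S_i=\mathbb S.$$
The $i$-th quotient is generated by $[\mathbb S_i,\mathrm{id}]$. So these $p$ classes give an equivalence $\mathbb S^{\oplus p}\simeq\Theta_p$.

It follows that $(\mathrm{gr}_i):\Theta_p\to\Theta_1^{\,p}$ is an equivalence. Thus $\Theta_\bullet$ is the bar construction on $\Theta_1\simeq\mathbb S$, and its realization is $\Sigma\mathbb S$. ∎

For a chain $M_0<\dots<M_p$, put $V_i=\Sigma^\infty(M_i/M_0)$. The graphs $M_i\to M_i\times M_p$ of the inclusions give a map $g:V\to V\wedge\Sigma^\infty M_{p+}$. The point $[V,g]$ defines a simplex in
$$|\Theta_\bullet|\wedge\Sigma^\infty M_{p+}\simeq\Sigma\Sigma^\infty M_{p+},$$
trivial on its vertices.

For a chain over $(B,A)$, do this over each singular simplex of $B$. Take the colimit, divide by the colimit over $A$, and apply $\varepsilon$. We obtain
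$$L(B,A)\wedge(\Delta^p/\text{vertices})\to\Omega^\infty\mathbf G(E_p,E_p|A).$$
The source is connected, so this lifts to $G$, uniquely up to contractible choice. Call the lift $t_p$.

The maps $t_p$ are coherently compatible with all simplicial operators. They are also coherently natural for all *homotopy excisions*, meaning fibrewise continuous maps of chains that induce equivalences on the quotients $M_j/M_i$. By §3 we may take them to be strictly compatible with faces and degeneracies. This gives **(T)**.

**(D).** For the bundle $B\to B$, Lemma 5 gives $T\simeq\varepsilon$. A section of a disc bundle is a homotopy excision $(\emptyset<B)\to(\emptyset<E)$. Its naturality path gives $d$.

**(N) and (M).** On one-point fibres, $d$ is a path from $T$ to $\varepsilon$. Contract it to the constant path at $\varepsilon$. Since restriction is a fibration, this deformation extends to all the data. Then use (1) to choose the multiplicative structures, extending the trivial ones on one-point fibres. The remaining axioms are unaffected by the deformation.

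**(S).** On the fibres of an excisive square,
$$\Sigma^\infty(E/E_0)\simeq\Sigma^\infty(E_1/E_0)\oplus\Sigma^\infty(E_2/E_0),$$
compatibly with the maps $g$. So the square in $S_\bullet$ formed by the two triangles is the direct sum of two squares, each constant in one direction. Its opposite edges are identified by the excisions.

By (6), its image is naturally the square
$$(x,y)\mapsto T(E_0<E_1)(x)+T(E_0<E_2)(y),$$
where $x,y$ are the loop coordinates and the sum is taken in $\mathbf G$. This square is the permutation path. The homotopy is multiplicative by (1).

**(X).** We argue as Becker does for $A$-theory. If $E_0<E_1$ has an expansion $(\phi,\lambda)$, then the inclusions
$$i:(\emptyset<E_0)\to(\emptyset<E_1),\qquad j:(E_0<E_1)\to(E_1<E_1)$$
are homotopy excisions. So is $\lambda$, regarded as a map covering $B\times I\to B$.

The naturality path of $\lambda$, together with **IV** for the interval, shows that the path $T(E_0)\simeq T(E_1)$ given by the expansion is homotopic to the naturality path of $i$. Now apply naturality of additivity to
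$$(\emptyset<E_0<E_1)\to(\emptyset<E_1<E_1).$$
It shows that the null-homotopy of $T(E_0<E_1)$ is the naturality path of $j$. This path does not depend on the expansion, and it commutes with excisions because $j$ does.

This proves (a) and completes the proof of the theorem. ∎
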